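\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dev}{\textnormal{dev}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\bx}[1]{\|#1\|_{\square}}

\begin{document}

\title[Growth of regular partitions via shatter functions]{Growth of regular partitions of $3$-uniform hypergraphs: a short proof via shatter functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a hereditary property $\calH$ of $3$-uniform hypergraphs, let $T_{\calH}(\e_1,\e_2)$ be the number of vertex parts that Gowers' regularity lemma needs on large members of $\calH$. Terry proved that $T_{\calH}$ is constant, polynomial, exponential, or at least wowzer. We give a short, self-contained proof of this theorem, using only the Sauer--Shelah lemma and elementary inequalities. In the three slow ranges, we bound $T_{\calH}$ above and below by a single shatter function. In the fourth, we show that $T_{\calH}$ is unbounded in $\e_2$ even when $\e_1$ is fixed. Neither the classification of weak regular partitions nor the Conlon--Fox construction is needed.
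\end{abstract}

\maketitle

\section{Introduction}

The number of parts in Szemer\'edi's regularity lemma \cite{Sz} can be a tower in the error parameter \cite{G97}, but it is polynomial for graphs of bounded VC-dimension \cite{AFN,LS}. For hereditary graph properties there is nothing in between \cite{AFZ}. Terry \cite{T2,T3} found the corresponding jumps for hereditary properties of $3$-uniform hypergraphs ($3$-graphs), that is, for classes of finite $3$-graphs closed under isomorphism and deletion of vertices.

Our subject is the result of \cite{T3}. It concerns strong hypergraph regularity \cite{FR,G06}, in the form due to Gowers. Here a \emph{$(t,\ell)$-decomposition} divides the vertices into $t$ parts, and the pairs between any two parts into $\ell$ pieces. Given $\e_1>0$ and $\e_2:\mathbb{N}\to(0,1]$, it is \emph{$(\e_1,\e_2)$-regular} if most pieces are $\e_2(\ell)$-quasirandom and the $3$-graph is $\e_1$-quasirandom relative to most triples of pieces. Section \ref{sec:reg} has the details.

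\begin{definition}\label{def:T}
For a hereditary $3$-graph property $\calH$, let $T_{\calH}(\e_1,\e_2)$ be the least $T\geq 1$ for which there is an $L$ such that all sufficiently large $H\in\calH$ have an $(\e_1,\e_2)$-regular $(t,\ell)$-decomposition with $t\leq T$ and $\ell\leq L$.
\end{definition}

Gowers' regularity lemma \cite{G06} says that this number is finite. Write $W$ for the wowzer function, obtained by iterating the tower function. We give a new proof of the main theorem of \cite{T3}, including the single exponential upper bound that rests on work of Gishboliner, Shapira and Wigderson \cite{GSW}.

\begin{theorem}[Terry \cite{T3}]\label{thm:main}
Every hereditary $3$-graph property $\calH$ satisfies one of the following.
\begin{enumerate}
\item (At least wowzer) For every sufficiently small $\e_1>0$, some $\e_2:\mathbb{N}\to(0,1]$ has $T_{\calH}(\e_1,\e_2)\geq W(\lceil\e_1^{-1/7}\rceil)$.
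\item (Exponential) $2^{\e_1^{-C}}\leq T_{\calH}(\e_1,\e_2)\leq 2^{\e_1^{-C'}}$.
\item (Polynomial) $\e_1^{-C}\leq T_{\calH}(\e_1,\e_2)\leq \e_1^{-C'}$.
\item (Constant) $T_{\calH}(\e_1,\e_2)=C$.
\end{enumerate}
In (2)--(4), the constants $C,C'>0$ depend only on $\calH$, and the conclusion holds whenever $\e_1$ is sufficiently small and $\e_2(x)\leq\e_1x^{-12}$ for all $x$.
\end{theorem}

In \cite{T3} the last condition reads $\e_2(x)\leq p(\e_1,x^{-1})$, for a polynomial $p$ that may depend on $\calH$. Thus $p(x,y)=xy^{12}$ always suffices.

The proof is organized around two shatter functions, defined in Section \ref{sec:vc}. The \emph{trace} of a vertex on a list of $r$ pairs records which of the pairs it extends to an edge. We let $\pi(r)$ be the largest number of distinct traces on $r$ pairs, in a configuration with arbitrarily large blowups in $\calH$. We define $\lambda(r)$ in the same way, except that the $r$ pairs must share a vertex. The function $\lambda$ decides whether $\calH$ is in range (1).

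\begin{theorem}\label{thm:fast}
Suppose $\lambda(r)=2^r$. If $\e_1\leq 2^{-100}$ and $\e_2(x)\leq\e_1r^{-4}x^{-12}$ for all $x$, then
$$
T_{\calH}(\e_1,\e_2)\geq \tfrac12 e^{r/8}.
$$
\end{theorem}

So if $\lambda(r)=2^r$ for all $r$, then (1) holds, and would still hold with any other function in place of $W$. For all remaining properties, $T_{\calH}$ agrees with $\pi$ up to a polynomial change of variable.

\begin{theorem}\label{thm:slow}
Suppose $\lambda(D)<2^D$ for some $D\geq 1$, and set $K=18(D+1)$. If $\e_1$ is sufficiently small and $\e_2(x)\leq\e_1x^{-12}$ for all $x$, then
$$
\big(1-648\e_1^{1/40}\big)\,\pi\big(\lfloor\e_1^{-1/40}\rfloor\big)\leq T_{\calH}(\e_1,\e_2)\leq\pi\big(\lfloor\e_1^{-K}\rfloor\big).
$$
\end{theorem}

Ranges (2)--(4) then express the familiar fact that a shatter function is exponential, polynomial, or eventually constant.

Both lower bounds come from Proposition \ref{prop:approx}. It says that on any box where the edge relation is sufficiently simple, the vertex partition of a regular decomposition already predicts the edges. The upper bound comes from sorting the vertices by their traces on a random grid of pairs.

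\subsection{Relationship to earlier proofs}

In \cite{T3}, range (1) is reduced to the Conlon--Fox lower bound for strong graph regularity \cite{CF}. For the other ranges, the hypergraph counting lemma is used to compare $T_{\calH}$ with the size of homogeneous partitions, and then the classification in \cite{T2} is quoted. That classification treats its jumps separately. It relies on the induced hypergraph removal lemma and on regularity lemmas for bounded VC-dimension \cite{CS,FPS} and bounded slicewise VC-dimension \cite{GSW}. The recent extension of \cite{T2} to all uniformities by Sheats and Terry \cite{ST} uses these inputs as well. We know of no other route to Theorem \ref{thm:main}. The proof below assumes none of these results.

It does borrow ideas. The configuration behind Theorem \ref{thm:fast} is a blowup of the $3$-graph $n\otimes U(r)$ that marks the boundary of range (1) in \cite{T3}; see also \cite{TW,CT}. Upper bounds via homogeneous partitions appear in \cite{T3}. Studying $\calH$ through the configurations it can blow up, and taking unbalanced blowups for lower bounds, are ideas from \cite{T2}. Our upper bound adapts the strategy of \cite{GSW}: move from a pair to a similar pair one coordinate at a time, and then take a Venn diagram. We combine this with sampling in the manner of Dudley \cite{D}. Other standard arguments are credited where they occur.

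To our knowledge, the new points are the derivation of every lower bound from Proposition \ref{prop:approx}, the two-sided estimate in Theorem \ref{thm:slow}, and the observation that range (1) needs no iterated construction. The last of these uses a very small $\e_2$, as does \cite{T3}. Section \ref{sec:compare} explains why every proof must do so.

\subsection{Outline}
Section \ref{sec:not} fixes notation. Section \ref{sec:reg} defines regularity and proves Proposition \ref{prop:approx}. Section \ref{sec:vc} treats homogeneous partitions and the functions $\pi$ and $\lambda$. Theorem \ref{thm:slow} is proved in Section \ref{sec:slow}, and Theorems \ref{thm:fast} and \ref{thm:main} in Section \ref{sec:fast}. Section \ref{sec:compare} is commentary and is not used in the proofs.

\section{Notation}\label{sec:not}

We write $[n]=\{1,\ldots,n\}$. For a $3$-graph $H=(V,E)$, the letter $f$ always denotes the symmetric function $V^3\to\{0,1\}$ with $f(x,y,z)=1$ exactly when $\{x,y,z\}\in E$. Random choices are uniform and independent, $\E$ denotes an average, and $\|g\|_1=\E|g|$. For real functions $g$ on $X\times Y$ and $h$ on $X\times Y\times Z$, put
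$$
\bx{g}^4=\E\prod_{i,j\in\{0,1\}}g(x_i,y_j),\qquad \bx{h}^8=\E\prod_{i,j,k\in\{0,1\}}h(x_i,y_j,z_k).
$$
The quantity $\bx{g}$ is the $4$-norm of the singular values of the matrix $g/\sqrt{|X||Y|}$. It therefore satisfies the triangle inequality, and
\begin{equation}\label{eq:cut}
|\E\, g(x,y)u(x)v(y)|\leq\bx{g}\qquad\text{whenever }|u|,|v|\leq 1.
\end{equation}

Throughout, $0<\e_1<1$ and $\calH$ is a hereditary $3$-graph property. We assume that $\calH$ has arbitrarily large members, since otherwise $T_{\calH}=1$ and $\calH$ is in range (4).

\section{Regularity and simple boxes}\label{sec:reg}

\subsection{Triads and decompositions}

We recall the definitions of \cite{T3}, in analytic notation.

\begin{definition}
A \emph{$(t,\ell)$-decomposition} of $V$ is a partition $V=V_1\cup\dots\cup V_t$, together with a partition of each $V_i\times V_j$ into $\ell$ possibly empty \emph{pieces}. Its \emph{cells} are the sets $V_i\times V_j\times V_k$. A \emph{triad} on this cell is a triple $G=(P,Q,R)$ of pieces of $V_i\times V_j$, $V_i\times V_k$ and $V_j\times V_k$ respectively. The indices $i,j,k$ need not be distinct.
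\end{definition}

We identify a piece $P$ with its indicator function on $V_i\times V_j$, and write $d_P=\E P$. The function $PQR=P(x,y)Q(x,z)R(y,z)$ is the indicator of the \emph{triangles} of $G$. Each point of $V^3$ is a triangle of exactly one triad. Given a $3$-graph on $V$, let $d_G$ be the average of $f$ over the triangles of $G$ (or $0$ if there are none), and define $h_G=(f-d_G)PQR$ on the cell of $G$.

\begin{definition}\label{def:reg}
A piece $P$ has \emph{$\dev_2(\delta)$} if $\bx{P-d_P}^4\leq\delta$. A triad $G=(P,Q,R)$ has \emph{$\dev_{2,3}(\e_1,\delta)$} if its pieces have $\dev_2(\delta)$ and
$$
\bx{h_G}^8\leq\e_1(d'_Pd'_Qd'_R)^4
$$
for some positive $d'_P,d'_Q,d'_R$ within $\delta$ of $d_P,d_Q,d_R$ respectively.

A $(t,\ell)$-decomposition is \emph{$(\e_1,\e_2)$-regular} if at least $(1-\e_1)|V|^2$ pairs lie in pieces with $\dev_2(\e_2(\ell))$, and at least $(1-\e_1)|V|^3$ triples are triangles of triads with $\dev_{2,3}(\e_1,\e_2(\ell))$. We call such triads \emph{regular}.
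\end{definition}

In \cite{T3} this object is called a $\dev_{2,3}(\e_1,\e_2(\ell))$-regular $(t,\ell,\e_1,\e_2(\ell))$-decomposition.

\subsection{Predicting edges from the vertex partition}

We start with one triad. The following is a form of the standard passage from deviation to discrepancy; compare \cite{G06,NRS}.

\begin{lemma}\label{lem:triad}
Let $G=(P,Q,R)$ have $\dev_{2,3}(\e_1,\theta^4)$, where $0<\theta\leq 1$. Let
$$
F(x,y,z)=b(x,y)w(z),\qquad b(x,y)=\sum_{a=1}^m u_a(x)v_a(y),
$$
where $b,w,u_a,v_a$ all take values in $[-1,1]$. Then, averaging over the cell of $G$,
$$
\big|\E\,(f\cdot PQR-d_Gd_Pd_Qd_R)F\big|\leq\e_1^{1/8}d_Pd_Qd_R+10m\theta.
$$
\end{lemma}

\begin{proof}
Put $h=h_G$. The expression in parentheses is $h+d_G(PQR-d_Pd_Qd_R)$, and we treat the two terms separately. Set
$$
S_1=\E_{x,y}\big(\E_z\, h(x,y,z)w(z)\big)^2,\qquad S_2=\E_{x,z,z'}\big(\E_y\, h(x,y,z)h(x,y,z')\big)^2.
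$$
The function $h$ vanishes unless $P=Q=R=1$. We apply Cauchy--Schwarz to $\E\,hF$ in $(x,y)$, to the expansion of $S_1$ in $(x,z,z')$, and to the expansion of $S_2$ in $(y,y',z,z')$. This gives
$$
(\E\, hF)^2\leq(\E P)\,S_1,\qquad S_1^2\leq\big(\E\, Q(x,z)Q(x,z')\big)S_2,\qquad S_2^2\leq\bx{R}^4\bx{h}^8.
$$
We have $\E P\leq\bx{P}$ by \eqref{eq:cut}, and $\E\, Q(x,z)Q(x,z')\leq\bx{Q}^2$ by Cauchy--Schwarz. Hence
$$
(\E\, hF)^2\leq\bx{P}\bx{Q}\bx{R}\bx{h}^2.
$$
Both $\bx{P}$ and $d'_P$ are at most $d_P+\theta$, and likewise for $Q$ and $R$. Therefore
$$
|\E\, hF|\leq\e_1^{1/8}(d_P+\theta)(d_Q+\theta)(d_R+\theta)\leq\e_1^{1/8}d_Pd_Qd_R+7\theta.
$$

For the second term, write
$$
PQR-d_Pd_Qd_R=(P-d_P)QR+d_P(Q-d_Q)R+d_Pd_Q(R-d_R).
$$
Multiply by $u_a(x)v_a(y)w(z)$. Each of the three products has average at most $\theta$ in absolute value, by \eqref{eq:cut} with $z$, $y$ and $x$ fixed respectively. Summing over $a$, the second term contributes at most $3m\theta$.
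\end{proof}

\begin{definition}
A box $X\times Y\times Z\subseteq V^3$ is \emph{$m$-simple} if there is a partition $Y=Y_1\cup\dots\cup Y_m$ such that, on each $X\times Y_a\times Z$, the value $f(x,y,z)$ depends only on $x$.
\end{definition}

\begin{proposition}\label{prop:approx}
Suppose $\e_2(x)\leq\e_1m^{-4}x^{-12}$ for all $x$, and let $\calP$ be an $(\e_1,\e_2)$-regular $(t,\ell)$-decomposition for $H$. There is a function $\phi:V^3\to\{0,1\}$, constant on each cell of $\calP$, which differs from $f$ on at most $24\e_1^{1/8}|V|^3$ points of any $m$-simple box.
\end{proposition}

\begin{proof}
Put $\theta=\e_2(\ell)^{1/4}$, so that $m\ell^3\theta\leq\e_1^{1/4}$. A cell carries $\ell^3$ triads, and their weights $d_Pd_Qd_R$ sum to $1$. Define $\psi:V^3\to[0,1]$ on each cell to be the constant $\sum d_Gd_Pd_Qd_R$, where the sum is over the regular triads on that cell. Let $f'$ equal $f$ on the triangles of regular triads and $0$ elsewhere. Then $\|f-f'\|_1\leq\e_1$.

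Let $B=X\times Y\times Z$ be $m$-simple, and set $F=(2f-1)1_B$. This function has the form required in Lemma \ref{lem:triad}, with $v_a=1_{Y_a}$ and $w=1_Z$. Sum that lemma over the regular triads of each cell, and then average over the cells, weighted by size. We obtain
$$
|\E\,(f'-\psi)F|\leq\e_1^{1/8}+10m\ell^3\theta\leq 11\e_1^{1/8}.
$$
Since $f$ is $\{0,1\}$-valued and $0\leq\psi\leq 1$, we have $|f-\psi|1_B=(f-\psi)F$. So $\E\,|f-\psi|1_B\leq 12\e_1^{1/8}$. Now let $\phi$ be the indicator of $\psi>1/2$, and note that $|f-\psi|\geq 1/2$ wherever $\phi\neq f$.
\end{proof}

\section{Homogeneity and shatter functions}\label{sec:vc}

\subsection{Homogeneous partitions}

A partition that nearly determines $f$ in one variable nearly determines it in all three (compare \cite{FPS}), and is then regular with $\ell=1$.

\begin{lemma}\label{lem:hom}
Let $\calQ$ partition $V$ into $t$ parts. Suppose $\|f-g\|_1\leq\e_1^2/6$, where $g(x,y,z)$ depends on $x$ only through the part containing $x$. Then the $(t,1)$-decomposition with vertex partition $\calQ$ is $(\e_1,\e_2)$-regular for every $\e_2$.
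\end{lemma}

\begin{proof}
Let $\E_i$ be the operator that averages the $i$th variable over its part. It does not increase $\|\cdot\|_1$. As $\E_1g=g$, we have $\|f-\E_1f\|_1\leq 2\|f-g\|_1\leq\e_1^2/3$. By the symmetry of $f$, the same bound holds for $\E_2$ and $\E_3$. Telescoping gives $\|f-\E_1\E_2\E_3f\|_1\leq\e_1^2$.

Every piece is complete, so it has density $1$ and $\dev_2(\e_2(1))$. Each cell carries one triad $G$, and $f-\E_1\E_2\E_3f=h_G$ on that cell. By Markov's inequality, the cells with $\|h_G\|_1>\e_1$ cover at most $\e_1|V|^3$ points. On the other cells $\bx{h_G}^8\leq\|h_G\|_1\leq\e_1$, because $|h_G|\leq 1$.
\end{proof}

\subsection{Persistent patterns}

The next definition is a partite version of the class $\mathbf{B}_{\calH}$ from \cite{T2}.

\begin{definition}
A \emph{pattern} is a map $A:I_1\times I_2\times I_3\to\{0,1\}$, where the index sets are finite and nonempty. An \emph{$n$-blowup} of $A$ in $H$ is a family of $n$-element sets $X_i,Y_j,Z_k\subseteq V$, not necessarily disjoint, such that $f=A(i,j,k)$ on $X_i\times Y_j\times Z_k$ for all $i,j,k$. We call $A$ \emph{persistent} if, for every $n$, it has an $n$-blowup in some member of $\calH$.
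\end{definition}

Persistence is unaffected by relabelling the indices or permuting the three axes. The next lemma is proved by the convexity argument behind Erd\H{o}s's theorem on complete partite hypergraphs \cite{E}. In particular, it shows that persistent patterns exist.

\begin{lemma}\label{lem:sample}
Fix $I_1,I_2,I_3$. Choose random vertices $(x_i)_{i\in I_1}$, $(y_j)_{j\in I_2}$, $(z_k)_{k\in I_3}$ of $H\in\calH$. The pattern $(i,j,k)\mapsto f(x_i,y_j,z_k)$ is persistent with probability $1-o(1)$ as $|V|\to\infty$, uniformly in $H$.
\end{lemma}

\begin{proof}
There are finitely many patterns on these index sets. Fix one, $A$, that is not persistent, and choose $n$ so that $A$ has no $n$-blowup in any member of $\calH$. Put $N=|I_1|+|I_2|+|I_3|$. Let $S\subseteq V^N$ be the set of choices that produce $A$, and let $c=|S|/|V|^N$.

Now choose $n$ random vertices for each of the $N$ coordinates. By Jensen's inequality, applied once per coordinate, all $n^N$ resulting tuples lie in $S$ with probability at least $c^{n^N}$. When they do, some coordinate has received the same vertex twice, since otherwise we have an $n$-blowup. Hence $c^{n^N}\leq Nn^2/|V|$, and $c=o(1)$.
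\end{proof}

\begin{definition}
In a pattern $A$, the \emph{trace} of $i\in I_1$ on a list $(j_1,k_1),\ldots,(j_r,k_r)$ of elements of $I_2\times I_3$ is the vector $(A(i,j_a,k_a))_{a\in[r]}$. The list may have repetitions. Let $\pi(r)$ be the largest number of distinct traces on a list of length $r$ in a persistent pattern. Let $\lambda(r)$ be the same maximum, restricted to lists with $k_1=\dots=k_r$.
\end{definition}

Both functions are nondecreasing and take values between $1$ and $2^r$.

\begin{fact}[Sauer \cite{Sa}, Shelah \cite{Sh}]\label{fact:ss}
If no projection of $\calF\subseteq\{0,1\}^r$ to $D$ coordinates equals $\{0,1\}^D$, then $|\calF|\leq\sum_{i<D}\binom{r}{i}$. For $r\geq 2$, this is at most $r^D$.
\end{fact}

\begin{lemma}\label{lem:jumps}
If $\pi(D)<2^D$, then $\pi(r)\leq r^D$ for all $r\geq 2$, and the same holds for $\lambda$. If $\pi$ is unbounded, then $\pi(r)>r$ for all $r$.
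\end{lemma}

\begin{proof}
Projecting a set of traces gives the set of traces on a sublist, so the first statement follows from Fact \ref{fact:ss}. The second is Bondy's observation \cite{B}. Take $r+1$ distinct traces on some list. Select coordinates one at a time, each separating two of these traces that were not yet separated. The number of distinct projections rises at each step, so at most $r$ coordinates separate them all.
\end{proof}

\section{The three slow growth rates}\label{sec:slow}

We prove the two inequalities of Theorem \ref{thm:slow} in turn.

\begin{proposition}\label{prop:lower}
If $\e_2(x)\leq\e_1x^{-12}$ for all $x$, then for every $r\geq 1$,
$$
T_{\calH}(\e_1,\e_2)\geq\big(1-648r^4\e_1^{1/8}\big)\pi(r).
$$
\end{proposition}

\begin{proof}
Let $\calF\subseteq\{0,1\}^r$ be a set of $M=\pi(r)$ traces in a persistent pattern, and let $n$ be arbitrarily large. By shrinking the sets in a blowup, we find $H\in\calH$, sets $X_\sigma$ ($\sigma\in\calF$) of size $n$, and sets $Y_a,Z_a$ ($a\in[r]$) of size $Mn$, such that
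$$
f=\sigma_a\quad\text{on }X_\sigma\times Y_a\times Z_a.
$$
This forces the sets $X_\sigma$ to be disjoint. Let $X$ be their union, and write $\sigma(x)=\sigma$ for $x\in X_\sigma$. As $\calH$ is hereditary, we may delete all vertices outside the chosen sets, so that $|V|\leq 3rMn$. Each box $X\times Y_a\times Z_a$ is then $1$-simple and has at least $|V|^3/(27r^3)$ points.

Take any $(\e_1,\e_2)$-regular $(t,\ell)$-decomposition for $H$, and let $\phi$ be given by Proposition \ref{prop:approx} with $m=1$. Then $\phi\neq f$ on at most a $648r^3\e_1^{1/8}$ fraction of each of the $r$ boxes. By averaging, there are pairs $(y_a,z_a)\in Y_a\times Z_a$ such that
$$
\tau(x):=(\phi(x,y_a,z_a))_{a\in[r]}
$$
equals $\sigma(x)$ for at least a $1-648r^4\e_1^{1/8}$ fraction of $x\in X$. But $\tau(x)$ depends only on the part containing $x$, so $\tau$ takes at most $t$ values. Since $\sigma(x)$ is uniformly distributed on $\calF$, the fraction in question is at most $t/M$.
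\end{proof}

\begin{proposition}\label{prop:upper}
Suppose $\lambda(D)<2^D$. For all sufficiently small $\e_1$ and every $\e_2$,
$$
T_{\calH}(\e_1,\e_2)\leq\pi\big(\lceil\e_1^{-5}\rceil^{3D+3}\big).
$$
\end{proposition}

\begin{proof}
Set
$$
s=\lceil\e_1^{-5}\rceil,\qquad\delta=s^{-1/2},\qquad q=s^{D+1},\qquad r=q^3,\qquad M=\pi(r).
$$
For small $\e_1$ we have $2/s+re^{-\sqrt{s}}\leq\delta$ and $3\delta\leq\e_1^2/6$. Let $H\in\calH$ be large; $o(1)$ refers to $|V|\to\infty$ with these parameters fixed. For pairs $p,p'\in V^2$, let $\rho(p,p')$ be the fraction of $x\in V$ with $f(x,p)\neq f(x,p')$. Choose random vertices $y_1,\ldots,y_q$ and $z_1,\ldots,z_{q^2}$, and let $\Gamma$ be the list of the $r$ pairs $(y_i,z_j)$. Write $\rho(p,\Gamma)=\min_{p'\in\Gamma}\rho(p,p')$.

\medskip
\noindent\emph{Step 1: most pairs are close to $\Gamma$.} Choose further random vertices $y_0,z_0,x_1,\ldots,x_s$. For $0\leq i\leq q$ and $0\leq j\leq q^2$, give the position $(i,j)$ the colour
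$$
c(i,j)=(f(x_a,y_i,z_j))_{a\in[s]}.
$$
Let $\Omega$ be the event that the pattern $f(x_a,y_i,z_j)$ is persistent. It has probability $1-o(1)$ by Lemma \ref{lem:sample}. On $\Omega$, each row and each column of $c$ has at most $\lambda(s)\leq s^D$ colours, since its colours are traces on $s$ pairs with a common index.

Call a position \emph{lonely} in its row or column if its colour occurs there only once. On $\Omega$, each row or column has at most $s^D$ lonely positions. Both $\Omega$ and the distribution of the sample are invariant under permuting the $y_i$, and under permuting the $z_j$. Consequently,
\begin{align*}
\Pr[\Omega,\text{ and $(0,0)$ is lonely in column $0$}]&\leq s^D/q=1/s,\\
\Pr[\Omega,\text{ and $(i,0)$ is lonely in row $i$ for some $i\in[q]$}]&\leq q\cdot s^D/q^2=1/s.
\end{align*}
So with probability at least $1-2/s-o(1)$, there are $i,j\geq 1$ with $c(0,0)=c(i,0)=c(i,j)$.

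On the other hand, condition on all the $y_i$ and $z_j$. If $\rho((y_0,z_0),(y_i,z_j))>\delta$, then $c(0,0)=c(i,j)$ with probability at most $(1-\delta)^s\leq e^{-\sqrt{s}}$. A union bound over the $r$ pairs of $\Gamma$ now gives
\begin{equation}\label{eq:net}
\E_\Gamma\,\E_{p\in V^2}\,\rho(p,\Gamma)\leq\delta+2/s+re^{-\sqrt{s}}+o(1)\leq 2\delta+o(1).
\end{equation}

\medskip
\noindent\emph{Step 2: $M$ traces account for almost all vertices.} Sort the vertices $x$ into at most $2^r$ classes according to $(f(x,p))_{p\in\Gamma}$. Call the $M$ largest classes \emph{main} (all of them, if there are fewer), and let $\beta=\beta(\Gamma)$ be the fraction of vertices outside the main classes. If $\beta>0$, there are $M+1$ classes each of size at least $2^{-r}\beta|V|$. So, given $\Gamma$, a new sample of $M+1$ random vertices falls into distinct classes with probability at least $(2^{-r}\beta)^{M+1}$. In that event, the pattern these vertices form with $y_1,\ldots,y_q$ and $z_1,\ldots,z_{q^2}$ has more than $\pi(r)$ traces on $r$ pairs, so it is not persistent. Lemma \ref{lem:sample} gives $\E\beta^{M+1}=o(1)$, and hence $\E\beta=o(1)$.

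\medskip
\noindent\emph{Step 3: the partition.} By \eqref{eq:net} and Step 2, for large $H$ we can fix $\Gamma$ with $\E_p\,\rho(p,\Gamma)+\beta\leq 3\delta$. Pick a representative of each main class. Add all vertices outside the main classes to one main class, obtaining a partition $\calQ$ with at most $M$ parts. Let $x^*$ be the representative in the part of $x$, and let $p^*$ be an element of $\Gamma$ nearest to $p$. Define $g(x,p)=f(x^*,p^*)$. If $x$ was in a main class to begin with, then $g(x,p)=f(x,p^*)$. Thus
$$
\|f-g\|_1\leq\E_p\,\rho(p,\Gamma)+\beta\leq\e_1^2/6,
$$
and Lemma \ref{lem:hom} gives a regular decomposition with $t\leq M$ and $\ell=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
For the lower bound, take $r=\lfloor\e_1^{-1/40}\rfloor$ in Proposition \ref{prop:lower}. The upper bound follows from Proposition \ref{prop:upper}, since $\lceil\e_1^{-5}\rceil\leq\e_1^{-6}$ for small $\e_1$ and $\pi$ is nondecreasing.
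\end{proof}

\section{The jump to the fastest range}\label{sec:fast}

We repeat the argument of Proposition \ref{prop:lower}. When the sets $Z_a$ coincide, its $r$ small boxes join into one $r$-simple box of constant density. The parameter $r$ then restricts only $\e_2$.

\begin{proof}[Proof of Theorem \ref{thm:fast}]
Let $n$ be arbitrarily large. Since $\lambda(r)=2^r$, some $H\in\calH$ contains sets $X_\sigma$ ($\sigma\in\{0,1\}^r$) of size $rn$, sets $Y_a$ ($a\in[r]$) of size $2^rn$, and a set $Z$ of size $r2^rn$, such that
$$
f=\sigma_a\quad\text{on }X_\sigma\times Y_a\times Z.
$$
This forces the $X_\sigma$ to be pairwise disjoint, and likewise the $Y_a$. Call their unions $X$ and $Y$, and write $\sigma(x)=\sigma$ for $x\in X_\sigma$. By heredity we may assume $V=X\cup Y\cup Z$. As $|X|=|Y|=|Z|$, the $r$-simple box $X\times Y\times Z$ has at least $|V|^3/27$ points.

Take any $(\e_1,\e_2)$-regular $(t,\ell)$-decomposition for $H$, and let $\phi$ be given by Proposition \ref{prop:approx} with $m=r$. The fraction of the box on which $\phi\neq f$ is at most $648\e_1^{1/8}\leq 1/8$. By averaging, there are $y_a\in Y_a$ and $z\in Z$ such that the Hamming distance between $\sigma(x)$ and $\tau(x):=(\phi(x,y_a,z))_{a\in[r]}$ has mean at most $r/8$ over $x\in X$. This distance is therefore at most $r/4$ for at least half of the vertices of $X$.

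As before, $\tau$ takes at most $t$ values. So $t$ Hamming balls of radius $r/4$ cover at least half of $\{0,1\}^r$. Each covers a fraction $\Pr[\mathrm{Bin}(r,1/2)\leq r/4]\leq e^{-r/8}$, by Hoeffding's inequality \cite{H}. Hence $t\geq\frac12e^{r/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\lambda(r)=2^r$ for all $r$. Given $\e_1\leq 2^{-100}$, choose $r$ with $\frac12e^{r/8}\geq W(\lceil\e_1^{-1/7}\rceil)$, and set $\e_2(x)=\e_1r^{-4}x^{-12}$. Theorem \ref{thm:fast} gives (1).

Otherwise Theorem \ref{thm:slow} applies. Let $\e_1$ be sufficiently small, let $\e_2(x)\leq\e_1x^{-12}$, and write $T=T_{\calH}(\e_1,\e_2)$. Lemma \ref{lem:jumps} leaves three cases.
\begin{itemize}
\item If $\pi(r)=2^r$ for all $r$, then $2^{\e_1^{-1/41}}\leq T\leq 2^{\e_1^{-K}}$. This is (2).
\item If there is $D'$ with $r<\pi(r)\leq r^{D'}$ for all $r\geq 2$, then $\e_1^{-1/41}\leq T\leq\e_1^{-KD'}$. This is (3).
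\item If $\pi$ is bounded, then it is eventually equal to an integer $C$, and $C-1<T\leq C$. So $T=C$, which is (4).\qedhere
\end{itemize}
\end{proof}

\section{Comparison with other wowzer bounds}\label{sec:compare}

In our proof of (1), as in \cite{T3}, the values of $1/\e_2$ are of wowzer type in $1/\e_1$. The statement itself forces this. Let $\calH_0$ consist of the $3$-graphs built as follows: take disjoint sets $X,Y,Z$ and a bipartite graph $G_0$ between $X$ and $Y$, and extend each edge of $G_0$ by each vertex of $Z$. This property is hereditary and has $\lambda(r)=2^r$ for all $r$, so it lies in range (1).

Given a member of $\calH_0$, take a Szemer\'edi partition for $G_0$ that refines $\{X,Y,Z\}$, and split each $V_i\times V_j$ into the edges and non-edges of $G_0$. Then $\ell=2$, and $h_G=0$ for every triad $G$. It follows that $T_{\calH_0}(\e_1,\e_2)$ is at most a tower of height polynomial in $1/(\e_1\e_2(2))$. A wowzer lower bound for $\calH_0$ therefore requires $1/\e_2(2)$ to be of wowzer type.

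Restricting $\e_2$ to be polynomial in both $\e_1$ and $1/x$ gives a different problem, on which Theorem \ref{thm:main}(1) makes no claim. In that setting, Moshkovitz and Shapira \cite{MS} proved a wowzer lower bound for the class of all $3$-graphs, and Gishboliner, Shapira and Wigderson \cite{GSW2} proved a double tower upper bound under bounded $\mathrm{VC}_2$-dimension. Our argument does not recover those two results.

\end{document}
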